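\documentclass[11pt,a4paper]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.35cm]{geometry}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=red!70!black,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{propo}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbK}{\mathbb{K}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\QCoh}{\mathrm{QCoh}}
\newcommand{\hol}{\mathrm{hol}}
\newcommand{\dAff}{\mathbf{dAff}}
\newcommand{\dSt}{\mathbf{dSt}}
\newcommand{\dgCat}{\mathbf{dgCat}}
\newcommand{\dgCAlg}{\mathbf{dgCAlg}^{\leq 0}}
\newcommand{\Rect}{\mathbf{Rect}}
\newcommand{\OO}{\mathcal{O}}
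\newcommand{\GG}{\mathcal{G}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\FFF}{\mathfrak{F}}
\newcommand{\oone}{\mathbf{1}}
\newcommand{\sk}{\vspace{2mm}}

\title{A short proof of local constancy\\ for 2d lattice Yang-Mills theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent A short proof is given of the theorem of Benini, Fern\'andez and
Schenkel that the local derived critical loci of $\GL_n$-Yang-Mills theory on
$\bbZ^2$ are locally constant. By a change of variables along a spanning tree,
the derived stack of any bounded or unbounded rectangle is identified with the
adjoint quotient $[\GL_n/\GL_n]$ through the holonomy around one plaquette.
Local constancy of these stacks, and of the associated dg-category-valued
prefactorization algebra, follows from the $2$-out-of-$3$ property.
\end{abstract}

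\tableofcontents


\section{\label{sec:intro}Introduction and summary}
Lattice gauge theories are well suited to the methods of derived algebraic
geometry. Their fields and symmetries are families of matrices and their
equations of motion are algebraic, so the entire moduli space of solutions can
be defined as a derived stack, with no recourse to perturbation theory. The
resulting presentation by fields, antifields and gauge transformations is
however very redundant, and it can be hard to recognize the stack it describes.
\sk

Benini, Fern\'andez and Schenkel \cite{BFS} studied the derived critical locus
of the Wilson action \cite{Wilson} for $\GL_n$ on $\bbZ^2$, building on
\cite{BSS}. They associate a derived stack $\Sol(V)$ of local solutions to each
rectangle $V\subseteq\bbZ^2$. Their main result \cite[Theorem 4.1]{BFS} is that
all restriction maps $\Sol(V')\to\Sol(V)$ are weak equivalences. It yields a
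locally constant prefactorization algebra of dg-categories
\cite[Theorem 5.3]{BFS}, a type of structure which Calaque and Carmona
\cite{CC} have related to $\mathbb{E}_2$-algebras. The proof in \cite{BFS} is
the only one we are aware of. It treats the two lattice directions in turn,
passes to an axial gauge for each of them, and enlarges the rectangle by a
possibly transfinite sequence of single rows. Adding a row involves an
auxiliary cohomology computation, two changes of base justified by left
properness, and a deformation retraction built with the symmetric tensor trick.
\sk

Our approach is to compute $\Sol(V)$ outright. We show that the holonomy around
any one plaquette of $V$ is a weak equivalence
\begin{equation}\label{eqn:intro}
\Sol(V)~\stackrel{\sim}{\longrightarrow}~[\GL_n/\GL_n]
\end{equation}
to the quotient of $\GL_n$ by conjugation. This is stronger than local
constancy and also easier to prove. A single change of variables splits the
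dg-algebra of fields and antifields into a tensor product, in which all factors
but one have cohomology $\bbK$. The argument is the same for bounded and
unbounded rectangles, and its homological algebra consists of the K\"unneth
formula and the cohomology of a Koszul complex.
\sk

The ingredients have a long history. Maximal trees were used for gauge fixing
by Creutz \cite{Creutz}, and replacing links by plaquette variables is a
classical technique in two dimensions, see Gross and Witten \cite{GW} and Driver
\cite{Driver}. Exhibiting contractible pairs by a change of variables is the
usual way to prove acyclicity of a Koszul-Tate complex, see
\cite[Section 5.2]{BBH}. Closest to our argument is \cite{BFS} itself, where
plaquette variables appear in Appendix A and where the antifields of degrees
$-1$ and $-2$ in a newly added row are cancelled against each other. Our
contribution is to observe that all cancellations can be carried out at once by
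an isomorphism, before any gauge fixing, and to deduce \eqref{eqn:intro}. We
take definitions from \cite{BFS}, but none of its results.
\sk

The paper is organized as follows. Section \ref{sec:prelim} lists the standard
facts about quotient stacks that we need and defines $\Sol(V)$. Section
\ref{sec:reduction} contains the argument: Proposition \ref{prop:antifields}
removes the antifields and Proposition \ref{prop:links} removes the remaining
links. In Section \ref{sec:localconstancy} we deduce \eqref{eqn:intro} and local
constancy, see Theorem \ref{theo:main}. The consequence for the
prefactorization algebra is recorded in Section \ref{sec:PFA}.


\section{\label{sec:prelim}Preliminaries}

\subsection{\label{subsec:DAG}Derived quotient stacks}
We work over a field $\bbK$ of characteristic $0$. Let $\dgCAlg$ be the category
of non-positively graded commutative dg-algebras, with quasi-isomorphisms as
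weak equivalences, and let $\dAff$ be its opposite. The model category $\dSt$ of
derived stacks \cite{TV} is a left Bousfield localization of the projective
model structure on simplicial presheaves on $\dAff$. An object $X\in\dAff$
defines the derived stack $h_X:R\mapsto\mathrm{Map}(\OO(X),R)$ of derived
mapping spaces.
\sk

A right action of an affine group scheme $G$ on $X\in\dAff$ has a nerve
$N_\bullet(X/G)=X\times G^\bullet$, whose $k$-simplex $(x,g_1,\dots,g_k)$ is the
chain of arrows $x\to xg_1\to\cdots\to xg_1\cdots g_k$. The quotient stack
$[X/G]$ is the homotopy colimit of $h_{N_\bullet(X/G)}$ in $\dSt$. We use three
standard facts.
\begin{itemize}
\item[(a)] The functor $h$ sends weak equivalences to object-wise weak
equivalences. The map $h_{X\times X'}\to h_X\times h_{X'}$ is an object-wise
weak equivalence, because the tensor product over a field preserves
quasi-isomorphisms and hence is the homotopy coproduct in $\dgCAlg$.

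\item[(b)] The stack $[X/G]$ is naturally weakly equivalent to the presheaf
which sends $R$ to the diagonal of the bisimplicial set
$h_{N_\bullet(X/G)}(R)$. Indeed, the diagonal computes homotopy colimits of
simplicial sets over $\Delta^\op$ \cite[Chapter XII, 4.3]{BK}, and left
Bousfield localization preserves weak equivalences and homotopy colimits.

\item[(c)] If a map of bisimplicial sets is a weak equivalence on every row, or
on every column, then it is a weak equivalence on diagonals
\cite[Chapter IV, Proposition 1.7]{GJ}.
\end{itemize}

\subsection{\label{subsec:local}Local derived critical loci}
We recall the objects defined in \cite[Sections 3.2 and 4]{BFS}. Let
$\Rect(\bbZ^2)$ be the poset of rectangles $V=[a,b]\times[c,d]\subseteq\bbZ^2$
with $b-a\geq 2$ and $d-c\geq 2$, where the endpoints may be infinite. Write
$e_1,e_2$ for the unit vectors. An \textit{edge} of a subset $W\subseteq\bbZ^2$
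is a pair $\ell=(x,i)$ with $x,x+e_i\in W$. The \textit{plaquettes} of $V$,
labeled by their lower left corners, and the \textit{interior vertices} of $V$
form the sets
\begin{equation}
P\,=\,[a,b-1]\times[c,d-1]\quad,\qquad I\,=\,[a+1,b-1]\times[c+1,d-1]\quad.
\end{equation}

The graded commutative algebra $\OO(Z(V))$ is freely generated by the entries of
the following $n\times n$-matrices, with the determinants of those in degree $0$
inverted:
\begin{itemize}
\item in degree $0$, a link $T_\ell=T_i(x)$ for each edge $\ell=(x,i)$ of $V$;
\item in degree $-1$, antifields $\xi_1(x)$ for $x\in[a,b-1]\times[c+1,d-1]$ and
$\xi_2(x)$ for $x\in[a+1,b-1]\times[c,d-1]$;
\item in degree $-2$, an antifield $\xi(x)$ for each $x\in I$.
\end{itemize}
The holonomy around a plaquette $x\in P$ is
\begin{equation}\label{eqn:E}
E(x)\,:=\,T_2(x)^{-1}\,T_1(x+e_2)^{-1}\,T_2(x+e_1)\,T_1(x)\quad.
\end{equation}
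In terms of the covariant differences
$\nabla_iF(x):=F(x)-T_i(x-e_i)\,F(x-e_i)\,T_i(x-e_i)^{-1}$, the differential is
\begin{equation}\label{eqn:d}
\dd T_\ell=0~~,\quad
\dd\xi_1=\nabla_2E~~,\quad
\dd\xi_2=-\nabla_1E~~,\quad
\dd\xi=-\nabla_1\xi_1-\nabla_2\xi_2\quad.
\end{equation}
(It squares to zero because the two transports from $y$ to $y+e_1+e_2$ differ by
a right factor $E(y)$, so they conjugate $E(y)$ in the same way.) This defines
$Z(V)\in\dAff$.
\sk

A gauge transformation $U\in\GG(V):=\prod_{x\in V}\GL_n$ acts on $Z(V)$ from the
right by
\begin{equation}\label{eqn:action}
T_i(x)~\longmapsto~U(x+e_i)^{-1}\,T_i(x)\,U(x)
\end{equation}
and by $F(x)\mapsto U(x)^{-1}F(x)\,U(x)$ for $F=\xi_1,\xi_2,\xi$. The
\textit{local derived critical locus} is
\begin{equation}
\Sol(V)\,:=\,[Z(V)/\GG(V)]\,\in\,\dSt\quad.
\end{equation}
For $V\subseteq V'$, the inclusions of generators induce a restriction map
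$\Sol(V')\to\Sol(V)$, so we have a functor $\Sol:\Rect(\bbZ^2)^\op\to\dSt$.
\sk

By \eqref{eqn:E} and \eqref{eqn:action}, the holonomy around $p\in P$ transforms
as $E(p)\mapsto U(p)^{-1}E(p)\,U(p)$. Thus $E(p):Z(V)\to\GL_n$ and the
homomorphism $U\mapsto U(p)$ induce a morphism
\begin{equation}\label{eqn:hol}
\hol_{V,p}\,:\,\Sol(V)~\longrightarrow~[\GL_n/\GL_n]\quad,
\end{equation}
where $\GL_n$ acts on itself by conjugation.


\section{\label{sec:reduction}Reduction to a single plaquette}
In this section we prove that \eqref{eqn:hol} is a weak equivalence. All
definitions are translation invariant, so we assume that $p=0\in P$.

\subsection{\label{subsec:comb}The comb}
For $W=V$ or $W=P$, the \textit{comb} $\Gamma_W$ is the set of edges $(x,i)$ of
$W$ with $i=2$ or $x_2=0$. It is a spanning tree of $W$, and
$\Gamma_P\subseteq\Gamma_V$. The following picture shows $\Gamma_V$ in blue and
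the plaquette $p$ in gray:
\begin{equation}
\begin{gathered}
\begin{tikzpicture}[scale=0.7]
\fill[gray,opacity=0.3] (0,0) rectangle (1,1);
\draw[gray!60] (-2,-1) grid (3,2);
\foreach \i in {-2,...,3} \draw[blue,very thick] (\i,-1) -- (\i,2);
\draw[blue,very thick] (-2,0) -- (3,0);
\filldraw (0,0) circle (3pt) node[below left] {{\footnotesize $0$}};
\end{tikzpicture}
\end{gathered}
\end{equation}
We will repeatedly use the following observation, which holds for finite and
infinite trees by induction on the distance from the root.
\begin{itemize}
\item[$(\ast)$] \textit{Attach an unknown to each vertex of a rooted tree. Attach
to each edge an equation that is uniquely solvable for the unknown at either end
in terms of the unknown at the other. Then every value at the root extends to
exactly one solution.}
\end{itemize}

Consider the affine schemes $L:=\prod_{\ell\in\Gamma_V}\GL_n$ and
$Y:=\GL_n\times L$. Let $U\in\GG(V)$ act on $L$ by \eqref{eqn:action} and on the
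first factor of $Y$ by conjugation with $U(0)$. Then
\begin{equation}
q\,:=\,\big(E(0),(T_\ell)_{\ell\in\Gamma_V}\big)\,:\,Z(V)~\longrightarrow~Y
\end{equation}
is $\GG(V)$-equivariant, and $\hol_{V,0}$ factors as
\begin{equation}\label{eqn:factorization}
[Z(V)/\GG(V)]~\stackrel{[q]}{\longrightarrow}~[Y/\GG(V)]~
\stackrel{\pi}{\longrightarrow}~[\GL_n/\GL_n]\quad,
\end{equation}
where $\pi$ is induced by the projection $Y\to\GL_n$ and by $U\mapsto U(0)$.

\subsection{\label{subsec:antifields}Eliminating the antifields}
We introduce new variables in $\OO(Z(V))$. For $\ell=(x,i)\in\Gamma_P$, set
\begin{subequations}\label{eqn:new}
\begin{align}
\label{eqn:D} D_\ell\,&:=\,E(x+e_i)^{-1}\,T_i(x)\,E(x)\,T_i(x)^{-1}\quad,\\
\label{eqn:theta}\theta_\ell\,&:=\,\begin{cases}
\phantom{-}E(x+e_1)^{-1}\,\xi_2(x+e_1)&\text{for }i=1\quad,\\
-E(x+e_2)^{-1}\,\xi_1(x+e_2)&\text{for }i=2\quad,
\end{cases}
\end{align}
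and for $x\in I$, set
\begin{equation}\label{eqn:zeta}
\zeta(x)\,:=\,-\nabla_1\xi_1(x)-\xi_2(x)+T_2(x-e_2)\,\xi_2(x-e_2)\,T_2(x-e_2)^{-1}\quad.
\end{equation}
\end{subequations}
In these variables \eqref{eqn:d} gives
\begin{equation}\label{eqn:pairs}
\dd\theta_\ell\,=\,D_\ell-\oone\quad,\qquad\dd\xi(x)\,=\,\zeta(x)\quad.
\end{equation}
Accordingly, let $B$ be the commutative dg-algebra freely generated by an
invertible matrix $D$ of degree $0$ and a matrix $\theta$ of degree $-1$, with
$\dd\theta=D-\oone$. Let $C$ be the one freely generated by matrices $\zeta$ and
$\xi$ of degrees $-1$ and $-2$, with $\dd\xi=\zeta$. By \eqref{eqn:pairs}, the
new variables extend $q^\ast$ to a morphism of dg-algebras
\begin{equation}\label{eqn:Phi}
\Phi\,:\,\OO(Y)\otimes\bigotimes_{\ell\in\Gamma_P}B\otimes\bigotimes_{x\in I}C
~\longrightarrow~\OO(Z(V))\quad.
\end{equation}

\begin{propo}\label{prop:antifields}
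The morphism $\Phi$ is an isomorphism, and $q^\ast:\OO(Y)\to\OO(Z(V))$ is a
quasi-isomorphism.
\end{propo}
\begin{proof}
For the first claim we may forget the differentials. Let $R$ be any graded
commutative algebra, and prescribe values in $R$ for the generators of the
source of $\Phi$. These are invertible matrices $E(0)$,
$(T_\ell)_{\ell\in\Gamma_V}$, $(D_\ell)_{\ell\in\Gamma_P}$ and arbitrary
matrices $(\theta_\ell)_{\ell\in\Gamma_P}$, $(\zeta(x),\xi(x))_{x\in I}$ of the
appropriate degrees. By the Yoneda lemma, it suffices to show that they arise
from exactly one choice of values for the generators of $\OO(Z(V))$. The links
on $\Gamma_V$ and the $\xi(x)$ are already given. We solve for the rest in four
steps, each of which uses a different set of equations.
\begin{enumerate}
\item Equations \eqref{eqn:D} only involve links on $\Gamma_P\subseteq\Gamma_V$,
and they relate $E(x)$ to $E(x+e_i)$. By $(\ast)$ for the tree $\Gamma_P$, they
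determine invertible matrices $E(x)$, for all $x\in P$, from $E(0)$.

\item All $T_2(x)$ are given, so equations \eqref{eqn:E}, for $x\in P$, relate
$T_1(x)$ to $T_1(x+e_2)$. By $(\ast)$ for the columns $\{x_1\}\times[c,d]$ with
$x_1\in[a,b-1]$, they determine all $T_1(x)$ from the given $T_1(x_1,0)$.

\item Equations \eqref{eqn:theta} determine all $\xi_1(x)$, one for each
vertical edge of $\Gamma_P$, and all $\xi_2(x_1,0)$, one for each horizontal
edge of $\Gamma_P$.

\item Equations \eqref{eqn:zeta}, for $x\in I$, now relate $\xi_2(x-e_2)$ to
$\xi_2(x)$. By $(\ast)$ for the columns $\{x_1\}\times[c,d-1]$ with
$x_1\in[a+1,b-1]$, they determine all $\xi_2(x)$ from the $\xi_2(x_1,0)$.
\end{enumerate}
In each step the solution exists and is unique, and every equation in
\eqref{eqn:E} and \eqref{eqn:new} has been imposed. Hence $\Phi$ is an
isomorphism.
\sk

The free commutative dg-algebra on an acyclic complex has cohomology $\bbK$ in
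characteristic $0$. This applies to $C$. It also applies to the Koszul complex
generated by the entries of $\theta$ and $D-\oone$, from which $B$ is obtained
by inverting $\det D$. Localization is exact and $\det D$ acts as $1$ on the
cohomology, so $B$ has cohomology $\bbK$ too. By the K\"unneth formula, the
inclusion of $\OO(Y)$ into the source of $\Phi$ is a quasi-isomorphism. (An
infinite tensor product is the filtered colimit of the finite ones, and
cohomology commutes with filtered colimits.) Its composite with $\Phi$ is
$q^\ast$.
\end{proof}

\subsection{\label{subsec:links}Eliminating the links}
It remains to divide out the gauge transformations away from the origin, which
act freely and transitively on $L$.

\begin{propo}\label{prop:links}
The morphism $\pi:[Y/\GG(V)]\to[\GL_n/\GL_n]$ is a weak equivalence in $\dSt$.
\end{propo}
\begin{proof}
Take points $t,t'\in L$ and $u\in\GL_n$ with values in any commutative algebra.
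The condition $t\,U=t'$ on $U\in\GG(V)$ reads
$U(x+e_i)\,t'_\ell=t_\ell\,U(x)$, for all $\ell=(x,i)\in\Gamma_V$. By $(\ast)$,
it has exactly one solution with $U(0)=u$. Therefore
\begin{equation}
(E,t,U_1,\dots,U_k)~\longmapsto~
\Big(\big(E,U_1(0),\dots,U_k(0)\big),\big(t,\,tU_1,\dots,\,tU_1\cdots U_k\big)\Big)
\end{equation}
is an isomorphism of simplicial affine schemes
\begin{equation}
N_\bullet(Y/\GG(V))\,\cong\,N_\bullet(\GL_n/\GL_n)\times L^{\bullet+1}\quad,
\end{equation}
where the faces and degeneracies of $L^{\bullet+1}$ omit and repeat entries.
Under this isomorphism, $\pi$ is induced by the first projection. By facts
(a)--(c), it suffices to show for each $R\in\dgCAlg$ that the projection
\begin{equation}
h_{N_\bullet(\GL_n/\GL_n)}(R)\times h_L(R)^{\bullet+1}~\longrightarrow~
h_{N_\bullet(\GL_n/\GL_n)}(R)
\end{equation}
is a weak equivalence on diagonals. The set $h_L(R)_m$ of $m$-simplices is
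non-empty because $L$ has a $\bbK$-point. So $(h_L(R)_m)^{\bullet+1}$ is the
nerve of a non-empty groupoid with exactly one arrow from any object to any
other, and hence it is contractible. The projection is thus a weak equivalence
for each fixed $m$, and (c) applies.
\end{proof}


\section{\label{sec:localconstancy}Local constancy of the derived critical loci}
We can now prove the main result. Its second part is \cite[Theorem 4.1]{BFS}.

\begin{theo}\label{theo:main}
For every $V\in\Rect(\bbZ^2)$ and every plaquette $p$ of $V$, the morphism
$\hol_{V,p}:\Sol(V)\to[\GL_n/\GL_n]$ is a weak equivalence in $\dSt$.
Consequently, the restriction map $\Sol(V')\to\Sol(V)$ is a weak equivalence in
$\dSt$ for every inclusion $V\subseteq V'$ in $\Rect(\bbZ^2)$.
\end{theo}
\begin{proof}
Translate so that $p=0$. By Proposition \ref{prop:antifields}, the maps
$q\times\mathrm{id}:Z(V)\times\GG(V)^k\to Y\times\GG(V)^k$ are weak equivalences
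for all $k\geq0$, so the map $[q]$ of homotopy colimits is one too. Proposition
\ref{prop:links} and \eqref{eqn:factorization} then give the first claim. If
$V\subseteq V'$, then $p$ is also a plaquette of $V'$ and the composite
\begin{equation}
\Sol(V')~\longrightarrow~\Sol(V)~\xrightarrow{~\hol_{V,p}~}~[\GL_n/\GL_n]
\end{equation}
equals $\hol_{V',p}$. The second claim follows by $2$-out-of-$3$.
\end{proof}

\begin{rem}
The isomorphism $\Phi$ is not required to be gauge equivariant, and the comb is
not required to be compatible with restriction maps. Only $q$ enters the
quotient stacks, and only $\hol_{V,p}$ is compared between rectangles. This is
why arbitrary changes of variables are available in Proposition
\ref{prop:antifields}.
\end{rem}

\begin{rem}
Theorem \ref{theo:main} shows that each $\Sol(V)$ is equivalent to an ordinary
smooth Artin stack of finite type. This includes the global derived critical
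locus $\Sol(\bbZ^2)$, although it is presented by infinitely many generators.
The proof uses only that $V$ contains a plaquette, so it also covers rectangles
with sides of length $1$.
\end{rem}


\section{\label{sec:PFA}The $\dgCat$-valued prefactorization algebra}
For completeness, we explain how \cite[Theorem 5.3]{BFS} follows. This deduction
is formal and proceeds as in \cite{BFS}.

\begin{defi}
The colors of the operad $\PP_{\bbZ^2}$ are the bounded rectangles in
$\Rect(\bbZ^2)$. It has a single operation $(V_1,\dots,V_m)\to V$ whenever
$V_1,\dots,V_m$, for $m\geq0$, are pairwise disjoint subsets of $V$, and no
other operations.
\end{defi}

Let $\QCoh:\dSt^\op\to\dgCat$ assign to a derived stack its dg-category of
quasi-coherent complexes, with size issues handled by universes as in \cite{TV}.
It sends weak equivalences to quasi-equivalences. For bounded $V$ the group
$\GG(V)$ is reductive, so $\FFF(V):=\QCoh(\Sol(V))$ has the standard model used
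in \cite{BFS}, see also \cite[Proposition 2.17]{BPS}. Its objects are cofibrant
$\OO(Z(V))$-dg-modules with a compatible $\OO(\GG(V))$-coaction, its
hom-complexes consist of equivariant module maps, and pullback is given by
change of base. To an operation $(V_1,\dots,V_m)\to V$ we assign the dg-functor
\begin{equation}\label{eqn:products}
\bigotimes_{j=1}^m\FFF(V_j)\longrightarrow\FFF(V)~~,\quad
(M_1,\dots,M_m)\longmapsto
\OO(Z(V))\otimes_{\bigotimes_j\OO(Z(V_j))}\big(M_1\otimes\cdots\otimes M_m\big)\quad,
\end{equation}
where $\GG(V)$ acts diagonally, through $\GG(V)\to\GG(V_j)$ on $M_j$. For $m=0$
this selects the object $\OO(Z(V))$.

\begin{theo}\label{theo:PFA}
These assignments define a prefactorization algebra, i.e.\ a pseudo-multifunctor
$\FFF:\PP_{\bbZ^2}\to\dgCat$, which sends every $1$-ary operation to a
quasi-equivalence. Moreover, $\FFF(V)\simeq\QCoh([\GL_n/\GL_n])$ for every $V$.
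\end{theo}
\begin{proof}
Tensor products over $\bbK$ and change of base preserve cofibrant modules, so
\eqref{eqn:products} is well defined. The canonical associativity, unit and
symmetry isomorphisms of tensor products are equivariant, and they provide the
coherence isomorphisms for operadic composition, units and permutations. The
coherence axioms hold because, in each of them, both sides act in the same way
on elementary tensors. The dg-functor of a $1$-ary operation $V\to V'$ is the
pullback along $\Sol(V')\to\Sol(V)$. Both remaining claims thus follow by
applying $\QCoh$ to the weak equivalences of Theorem \ref{theo:main}.
\end{proof}

\begin{rem}
The equivalence $\FFF(V)\simeq\QCoh([\GL_n/\GL_n])$ involves the choice of a
plaquette of $V$, and disjoint rectangles have no plaquette in common. Theorem
\ref{theo:PFA} therefore identifies the underlying dg-category of $\FFF$, but it
does not by itself describe the operations of arity $\geq2$ in terms of
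$[\GL_n/\GL_n]$.
\end{rem}


\end{document}
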